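\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact mean-field ground state of imbalanced multicomponent Fermi gases in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the global minimum of the zero-temperature mean-field potential of a two-dimensional Fermi gas with any number $N$ of equal-mass components. The chemical potentials and binding energies are arbitrary, and all uniform $s$-wave pairing channels are kept. Throughout the BCS-BEC crossover the pressure is given by a maximum-weight matching of the components. The proof continues an isospectral flow of the gap matrix to complex time and bounds the fermionic potential by a quartic energy of dimers. Away from first-order boundaries, each component is either free or fully paired with a single partner. There is thus no Sarma phase, and no phase in which two gaps share a component. For three components all boundaries follow in closed form, and the Sarma regions reported in arXiv:1202.5086 are replaced by a wider region of phase separation.
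\end{abstract}

\maketitle

\section{Introduction}

Near a Feshbach resonance an ultracold Fermi gas can be tuned from a Bardeen-Cooper-Schrieffer (BCS) superfluid to a Bose-Einstein condensate (BEC) of dimers \cite{Bloch}. If the components have different chemical potentials, pairing competes with polarization. The gas may stay fully paired, become normal, separate into phases, or form the gapless polarized superfluid of Sarma \cite{Sarma}.

In two dimensions (2D) any attraction binds a pair, and the constant density of states makes the two-component mean-field equations solvable in closed form \cite{Randeria}. The imbalanced two-component gas was studied in Refs.~\cite{Tempere,He}. He and Zhuang \cite{He} obtained its uniform phase diagram analytically and showed that, for equal masses, the Sarma solution is unstable at every coupling. Recent rigorous work on the imbalanced BCS functional \cite{Lemm} also concerns two components.

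With three or more components the order parameter is a matrix and several channels compete. Under $U(3)$ symmetry a rotation leaves only one channel, and this case is understood \cite{Ozawa,Salasnich}. Without the symmetry the results are partial. Cherng, Refael and Demler \cite{Cherng} argued from a Ward-Takahashi identity that generic mean-field states pair the components two at a time. For $N>3$ their argument counts equations and does not exclude other solutions, and their phase diagrams use an expansion near the critical temperature. Catelani and Yuzbashyan \cite{Catelani} treated three components at weak coupling, where they found single-channel minima and also stationary points with two gaps. Three-component gases were studied numerically in Ref.~\cite{Paananen} and, in 2D with all three channels, by De Silva \cite{DeSilva}. To our knowledge the global minimum has not been determined analytically across the crossover for general parameters and any $N\geq3$.

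Du, Liang and Liang \cite{Du} considered three components in 2D with one interacting channel and with the third chemical potential equal to the mean of the other two. They solved the stationarity equations in closed form and reported a phase diagram containing two Sarma phases.

Here we remove the restrictions on the number of components, the channels and the chemical potentials, and we minimize the potential globally. The result is Eq.~(\ref{main}). It proves that the two-by-two pairing proposed in Ref.~\cite{Cherng} gives the ground state of the 2D mean-field theory for every $N$ and every coupling, and it identifies which pairs form.

\section{Thermodynamic potential and gap equations}

We take $N$ components of mass $m$ in unit area, with $\hbar=1$ and $\varepsilon_{\mathbf k}=k^2/2m$:
\begin{equation}
H=\sum_{\mathbf k,i}(\varepsilon_{\mathbf k}-\mu_i)c^\dagger_{\mathbf k,i}c_{\mathbf k,i}
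+\sum_{i<j}g_{ij}\sum_{\mathbf k,\mathbf k',\mathbf q}
c^\dagger_{\mathbf k+\mathbf q/2,i}c^\dagger_{-\mathbf k+\mathbf q/2,j}
c_{-\mathbf k'+\mathbf q/2,j}c_{\mathbf k'+\mathbf q/2,i}.
\end{equation}
Each attractive coupling is exchanged for a binding energy $b_{ij}=b_{ji}>0$ through $-1/g_{ij}=\sum_{\mathbf k}(2\varepsilon_{\mathbf k}+b_{ij})^{-1}$. Such a channel is called open. In a channel without interaction the gap is fixed to zero. Energies are measured in a fixed arbitrary unit, and densities and pressures are divided by the density of states $m/2\pi$. We write $[x]_+=\max(x,0)$, $\langle X,Y\rangle=\tr X^\dagger Y$ and $\|X\|^2=\langle X,X\rangle$.

A uniform order parameter is a complex antisymmetric $N\times N$ matrix $\Delta$. With $\mu=\operatorname{diag}(\mu_i)$, the Bogoliubov-de Gennes matrix and the zero-temperature mean-field potential are
\begin{gather}
\mathcal H(\varepsilon)=\begin{pmatrix}\varepsilon-\mu&\Delta\\ \Delta^\dagger&\mu-\varepsilon\end{pmatrix},
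\qquad e(\varepsilon)=\tfrac12\tr|\mathcal H(\varepsilon)|-\tr(\varepsilon-\mu),\\
\Omega(\Delta)=\int_0^\infty d\varepsilon\,\Big[\sum_{i<j}\frac{|\Delta_{ij}|^2}{2\varepsilon+b_{ij}}-\frac12e(\varepsilon)\Big].
\label{Omega}
\end{gather}
Second-order perturbation theory gives
\begin{equation}
e(\varepsilon)=\frac{\|\Delta\|^2}{2\varepsilon}+O(\varepsilon^{-2}),
\label{tail}
\end{equation}
uniformly for bounded $\Delta$ and $\mu$. Hence the integral converges and is continuous in $\Delta$. Let $S=\sgn\mathcal H$, with particle and hole blocks $S_{pp},S_{ph},S_{hp},S_{hh}$. The number and gap equations read
\begin{equation}
n_i=\frac12\int_0^\infty(1-S_{pp})_{ii}\,d\varepsilon,\qquad
\int_0^\infty\Big[\frac{2\Delta_{ij}}{2\varepsilon+b_{ij}}-(S_{ph})_{ij}\Big]d\varepsilon=0 .
\end{equation}

A free component contributes $-\frac12[\mu_k]_+^2$ to $\Omega$. For an isolated pair $ij$, put $h=\mu_i+\mu_j$ and $E=[(\varepsilon-h/2)^2+|\Delta_{ij}|^2]^{1/2}$. Then $\frac14\tr|\mathcal H|=\max(E,|\mu_i-\mu_j|/2)\geq E$, and integration gives
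\begin{equation}
\Omega\leq\frac{|\Delta_{ij}|^2}{2}\ln\frac{y}{b_{ij}}-\frac{(y+h)^2}{4},
\qquad y=\sqrt{h^2/4+|\Delta_{ij}|^2}-\frac h2 .
\label{pair}
\end{equation}
Define
\begin{equation}
w_{ij}=\mu_i+\mu_j+b_{ij}.
\end{equation}
If $w_{ij}>0$, the known BCS solution $|\Delta_{ij}|^2=b_{ij}w_{ij}$ \cite{Randeria} has $y=b_{ij}$ and $\Omega\leq-w_{ij}^2/4$.

A matching $M$ is a set of disjoint pairs of components, possibly empty. For a matching of open channels, give each pair the gap $|\Delta_{ij}|^2=b_{ij}[w_{ij}]_+$ and leave the other components free. This state has $\Omega\leq-p_M$, where
\begin{equation}
p_M=\frac14\sum_{ij\in M}[w_{ij}]_+^2+\frac12\sum_{k\ \mathrm{unmatched}}[\mu_k]_+^2 .
\label{pM}
\end{equation}

\section{Criterion of the ground state}

We shall prove that no gap matrix does better. For every $N$, all real $\mu_i$ and all binding energies,
\begin{equation}
\boxed{\;p\equiv-\min_\Delta\Omega(\Delta)=\max_M\,p_M\;}
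\label{main}
\end{equation}
where $M$ runs over the matchings of open channels. It remains to show that $\Omega(\Delta)\geq-\max_Mp_M$ for every $\Delta$.

Three tools are borrowed. Commuting Lax flows are familiar from the integrable dynamics of the BCS model \cite{Yuzbashyan}. The estimate on a strip is of the kind introduced by Hirschman and used for trace inequalities by Sutter, Berta and Tomamichel \cite{Hirschman}. The combinatorial step uses Edmonds' theorem \cite{Edmonds}. The boundary relation (\ref{boundary}) and the identity (\ref{identity}), which connect these tools, appear to be new.

Until Sec.~\ref{gapless} we assume that all channels are open and that $\Delta$ is \emph{gapped}, meaning that $\det\mathcal H(\varepsilon)\neq0$ for all $\varepsilon\geq0$.

\subsection{Isospectral flow of the gap matrix}

Replace $\Delta$ and $\Delta^\dagger$ by independent complex antisymmetric matrices $q$ and $r$:
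\begin{equation}
L(\varepsilon)=\begin{pmatrix}\varepsilon-\mu&q\\ r&\mu-\varepsilon\end{pmatrix}=L(0)+\varepsilon\tau,
\qquad\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
Let $\mathcal U$ be the open set of $(q,r)$ for which $L(\varepsilon)$ has no eigenvalue on the imaginary axis for any $\varepsilon\geq0$. On $\mathcal U$ let $S(\varepsilon)=\sgn L(\varepsilon)$ be the matrix equal to $\pm1$ on the spectral subspaces of the right and left half-planes. It is holomorphic in $(q,r)$. Transposing $L$ and exchanging particles with holes turns $L$ into $-L$, so $S_{ph}$ and $S_{hp}$ are antisymmetric. For large $\varepsilon$, $S=\sgn(\tau+L(0)/\varepsilon)$ is analytic in $1/\varepsilon$, and locally uniformly
\begin{equation}
S_{ph}=q/\varepsilon+O(\varepsilon^{-2}),\qquad S_{hp}=r/\varepsilon+O(\varepsilon^{-2}).
\label{Stail}
\end{equation}

Introduce the vector fields $\sigma=(-q,r)$ and $v_a=(-S_{ph}(a),S_{hp}(a))$ for $a\geq0$. Since $S(a)$ commutes with $L(a)$, they act on $L$ as
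\begin{equation}
\sigma L(\varepsilon)=\tfrac12[L(\varepsilon),\tau],\qquad
v_aL(\varepsilon)=\tfrac12[S(a),\tau]=\frac{[S(a),L(\varepsilon)]}{2(\varepsilon-a)} .
\end{equation}
Both therefore conserve the polynomial $\det[E-L(\varepsilon)]$ in $E$ and $\varepsilon$. The second formula gives $v_aS(c)=[S(a),S(c)]/2(c-a)$, so that
\begin{equation}
v_av_cL=\frac{[[S(a),S(c)],\tau]}{4(c-a)} .
\end{equation}
This is symmetric in $a$ and $c$, so the fields $v_a$ commute with one another. They also commute with $\sigma$, whose flow is conjugation by a function of $\tau$. By Eq.~(\ref{Stail}) we can define
\begin{equation}
V_a=\ln(2a+2)\,\sigma-\int_a^\infty\Big(v_c-\frac{\sigma}{c+1}\Big)dc,\qquad \partial_aV_a=v_a .
\label{V}
\end{equation}
This field is holomorphic on $\mathcal U$, is isospectral, and commutes with every $v_c$.

Let $\mathcal V\subset\mathcal U$ be the closed set on which $\det[E-L(\varepsilon)]=\det[E-\mathcal H(\varepsilon)]$ for all $E$ and $\varepsilon$. Comparing $\tr L^2$ with $\tr\mathcal H^2$ shows that
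\begin{equation}
\tr rq=\|\Delta\|^2\quad\text{on }\mathcal V.
\label{norm}
\end{equation}
The subset $\mathcal T\subset\mathcal V$ on which $r=q^\dagger$ is therefore compact.

Let $(q(z),r(z))$ be the flow of $V_a$ in complex time $z$, started at a point of $\mathcal T$. The replacement $L\to L^\dagger$ sends $S$ to $S^\dagger$, so uniqueness of solutions gives
\begin{equation}
r(z)=q(-\bar z)^\dagger .
\label{reflect}
\end{equation}
In particular the flow preserves $\mathcal T$ for imaginary $z$, and it exists for all such $z$. For a single balanced pair started at $\Delta$, the solution at $a=0$ is $q(z)=\Delta\,y^{-z}$, with $y$ as in Eq.~(\ref{pair}).

\subsection{Continuation to a strip}

We now show that, for every $a\geq0$, the solution is holomorphic and bounded on the closed strip $|\re z|\leq\frac12$. We also show that $\psi(t)=q(\frac12+it)$ satisfies
\begin{gather}
q(-\tfrac12+it)=r(\tfrac12+it)^\dagger=g,\qquad g\equiv\xi\psi+\psi\xi+\psi\psi^\dagger\psi,\qquad\xi=a-\mu,
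\label{boundary}\\
\|\psi\|^2=e(a),\qquad\langle g,\psi\rangle=\|\Delta\|^2 .
\label{sumrules}
\end{gather}

Call $a$ regular if the flow exists for real $z\in[-\frac12,\frac12]$ from every point of $\mathcal T$. Composing this real flow with the imaginary flow on the compact set $\mathcal T$ then gives a bounded holomorphic solution on the whole strip. Regularity is an open condition on $a$, by continuous dependence and compactness. All large $a$ are regular, because $V_a$ is the sum of a multiple of the linear field $\sigma$ and a commuting field of size $O(1/a)$.

Suppose that all $a>a_*$ are regular, where $a_*\geq0$. For these $a$, with $z$ and the starting point held fixed,
\begin{equation}
\partial_a(q,r)=z\,v_a(q,r).
\label{aflow}
\end{equation}
Indeed, because $v_a$ commutes with $V_a$, both sides solve the same inhomogeneous linearized equation in $z$, and both vanish at $z=0$. Fix $z=\frac12+it$ and denote $\partial_a$ by a dot.

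We first check that Eq.~(\ref{aflow}) preserves the relation $r^\dagger=g$. Where this relation holds, direct multiplication gives
\begin{equation}
L(a)=T\begin{pmatrix}A_1&\psi\\0&-A_2\end{pmatrix}T^{-1},\quad
T=\begin{pmatrix}1&0\\ \psi^\dagger&1\end{pmatrix},\quad
A_1=\xi+\psi\psi^\dagger,\quad A_2=\xi+\psi^\dagger\psi .
\label{triangular}
\end{equation}
Assume that the Hermitian matrices $A_1$ and $A_2$ are positive definite. The sign of the middle factor is then $\big(\begin{smallmatrix}1&2Y\\0&-1\end{smallmatrix}\big)$, where $A_1Y+YA_2=\psi$. Hence $S_{ph}=2Y$ and $S_{hp}=2(\psi^\dagger-\psi^\dagger Y\psi^\dagger)$. Equation (\ref{aflow}) becomes
\begin{equation}
\dot\psi=-2zY,\qquad\dot r^\dagger=2\bar z\,(\psi-\psi Y^\dagger\psi).
\end{equation}
Differentiating the definition of $g$, we obtain
\begin{equation}
\dot g=2\psi+A_1\dot\psi+\dot\psi A_2+\psi\dot\psi^\dagger\psi
=2(1-z)\psi-2\bar z\,\psi Y^\dagger\psi .
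\end{equation}
Since $1-z=\bar z$, we have $\dot g=\dot r^\dagger$. The flow in $a$ is thus tangent to the manifold $r^\dagger=g$ wherever $A_1,A_2>0$.

Next we check that the relation holds at $a=\infty$. Put $u=1/(2a+2)$, $\tilde q=u^{-z}q$ and $\tilde r=u^zr$. The pair $(\tilde q,\tilde r)$ is the time-$z$ flow of the integral term in Eq.~(\ref{V}), so it tends to the starting point as $u\to0$. It obeys
\begin{equation}
\frac{d}{du}(\tilde q,\tilde r)=-\frac{z}{2u^2}\Big(v_a-\frac{\sigma}{a+1}\Big)(\tilde q,\tilde r),
\end{equation}
and the right side is analytic at $u=0$ by Eq.~(\ref{Stail}). In these variables the relation $r^\dagger=g$ reads
\begin{equation}
\tilde r^\dagger=\tilde q-u\big[(1+\mu)\tilde q+\tilde q(1+\mu)\big]+u^2\tilde q\tilde q^\dagger\tilde q .
\end{equation}
This manifold is smooth up to $u=0$, where it contains the starting point. For small $u>0$ we have $A_1,A_2>0$, so the vector field is tangent to it, and by continuity it is tangent at $u=0$ too. The solution therefore lies on the manifold for all large $a$.

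As $a$ decreases, the relation persists as long as $A_1,A_2>0$. By Eq.~(\ref{triangular}), the eigenvalues of $A_1$ and $-A_2$ are those of $L(a)$, and hence those of $\mathcal H(a)$. None of them can vanish, because $\Delta$ is gapped. Positivity and Eq.~(\ref{boundary}) therefore hold for all $a>a_*$. It also follows that $\tr|\mathcal H(a)|=\tr A_1+\tr A_2$, which is the first equality in Eq.~(\ref{sumrules}). The second is Eq.~(\ref{norm}).

Equations (\ref{boundary}) and (\ref{sumrules}) bound $q$ on both edges of the strip, uniformly in $t$, in the starting point and in $a\in(a_*,a_*+1]$. By the maximum principle for bounded functions on a strip and by Eq.~(\ref{reflect}), the same bound holds for $q$ and $r$ inside. All these trajectories thus lie in one compact subset of $\mathcal V$. By the Arzel\`a-Ascoli theorem a sequence of them converges, as $a\downarrow a_*$, to a solution at $a_*$. So $a_*$ is regular, and Eqs.~(\ref{boundary}) and (\ref{sumrules}) hold there by continuity. Since regularity is open, it extends to all $a\geq0$.

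\subsection{Reduction to a dimer energy}

Start the flow at $(\Delta,\Delta^\dagger)$ and introduce the probability measure
\begin{equation}
d\beta(t)=\frac{\pi\,dt}{2\cosh^2\pi t}.
\end{equation}
Let $\Omega_a$ be the potential (\ref{Omega}) with every $\mu_i$ lowered by $a$, so that $e(\varepsilon)$ is replaced by $e(a+\varepsilon)$. We claim that
\begin{equation}
2\Omega_a=-\frac12\re\langle\Delta,q'(0)\rangle-\frac12\sum_{i\neq j}|\Delta_{ij}|^2\ln b_{ij}
-\frac14\int d\beta\,\tr(\psi\psi^\dagger)^2 ,
\label{identity}
\end{equation}
where the prime denotes $d/dz$.

As $a\to\infty$, both sides equal $\frac12\sum_{i\neq j}|\Delta_{ij}|^2\ln(2a/b_{ij})+o(1)$. On the left this follows from Eq.~(\ref{tail}). On the right it follows from $q'(0)=-\Delta\ln2a+o(1)$ and $\tr(\psi\psi^\dagger)^2\leq e(a)^2$. The $a$-derivative of the left side is $e(a)$, so it suffices to show the same for the right side.

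The function $f(z)=\tr[r(z)\dot q(z)]$ is holomorphic on the strip and is $O(|z|)$ by Eq.~(\ref{aflow}). The same linear bound allows differentiation under $\int d\beta$. Integrate $f(z)\pi^2/\sin^2\pi z$ around the strip. The only pole is at $z=0$, with residue $f'(0)=\langle\Delta,\dot q'(0)\rangle$. Using Eqs.~(\ref{reflect}) and (\ref{boundary}) on the two edges, we find
\begin{equation}
\langle\Delta,\dot q'(0)\rangle=\int d\beta\,\big[\langle g,\dot\psi\rangle-\langle\psi,\dot g\rangle\big].
\end{equation}
From the definition of $g$,
\begin{equation}
\re\big[\langle\psi,\dot g\rangle-\langle g,\dot\psi\rangle\big]
=2\|\psi\|^2+2\re\langle\psi\psi^\dagger\psi,\dot\psi\rangle
=2e(a)+\tfrac12\partial_a\tr(\psi\psi^\dagger)^2 .
\end{equation}
The quartic terms cancel in the derivative of the right side of Eq.~(\ref{identity}), leaving $e(a)$. This proves the identity.

Now set $a=0$ and consider
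\begin{equation}
F(z)=\sum_{i\neq j}\big|b_{ij}^{\,z}\,q_{ij}(z)\big|^2,\qquad0\leq\re z\leq\tfrac12 .
\end{equation}
This function is bounded and subharmonic, so it lies below the Poisson integral of its boundary values. On the imaginary axis it equals $\|\Delta\|^2$, because the flow there stays in $\mathcal T$. For $0<x<\frac12$ we therefore have
\begin{equation}
F(x)-\|\Delta\|^2\leq\int dt\,\frac{\sin2\pi x}{\cosh2\pi t+\cos2\pi x}\,\big[F(\tfrac12+it)-\|\Delta\|^2\big].
\end{equation}
Dividing by $2x$ and letting $x\to0$ gives
\begin{equation}
\re\langle\Delta,q'(0)\rangle+\sum_{i\neq j}|\Delta_{ij}|^2\ln b_{ij}
\leq\int d\beta\sum_{i\neq j}b_{ij}|\psi_{ij}|^2-\|\Delta\|^2 .
\end{equation}
By Eq.~(\ref{sumrules}), $\|\Delta\|^2=\tr(\psi\psi^\dagger)^2-\sum_{i\neq j}(\mu_i+\mu_j)|\psi_{ij}|^2$ for every $t$. Substituting both relations in Eq.~(\ref{identity}) yields
\begin{equation}
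2\Omega(\Delta)\geq\int d\beta(t)\,\mathcal E(\psi(t)),\qquad
\mathcal E(\psi)=\frac14\tr(\psi\psi^\dagger)^2-\frac12\sum_{i\neq j}w_{ij}|\psi_{ij}|^2 .
\label{GP}
\end{equation}
The function $\mathcal E$ has the form of a Gross-Pitaevskii energy for dimers with chemical potentials $w_{ij}$. No expansion in the density has been made, so the bound holds on the BCS side as well.

\subsection{Minimum of the dimer energy}

Edmonds' theorem \cite{Edmonds} states that numbers $x_{ij}=x_{ji}\geq0$, $i\neq j$, form a convex combination of indicator vectors of matchings if and only if
\begin{equation}
\sum_jx_{ij}\leq1\ \text{ for every }i,\qquad
\sum_{i<j\in I}x_{ij}\leq\frac{|I|-1}{2}\ \text{ for every set $I$ of odd size}.
\label{Edmonds}
\end{equation}
If $J$ is antisymmetric with operator norm at most one, then $x_{ij}=|J_{ij}|^2$ satisfies these conditions. The rows of $J$ have length at most one. A principal submatrix on an odd set $I$ is singular, so its squared entries sum to at most $|I|-1$. We claim no novelty for this elementary observation.

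For antisymmetric $\psi$, put $X(s)=\psi e^{-s\psi^\dagger\psi}$ and $J(t)=\psi(\psi^\dagger\psi)^{-1/2+it}$, with the power taken on the support of $\psi^\dagger\psi$. The matrix $J(t)$ is a partial isometry. It is antisymmetric because $(\psi^\dagger\psi)^T=\psi\psi^\dagger$. For any two nonzero singular values $\lambda,\lambda'$ of $\psi$,
\begin{equation}
2\int_0^\infty\lambda\lambda'e^{-s(\lambda^2+\lambda'^2)}ds=\frac{2\lambda\lambda'}{\lambda^2+\lambda'^2}
=\int\frac{(\lambda/\lambda')^{2it}}{\cosh\pi t}\,dt .
\end{equation}
The singular value decomposition therefore gives
\begin{equation}
x_{ij}\equiv2\int_0^\infty|X_{ij}|^2ds=\int\frac{|J_{ij}(t)|^2}{\cosh\pi t}\,dt,\qquad
\int_0^\infty\|\partial_sX\|^2ds=\frac12\tr(\psi\psi^\dagger)^2 .
\end{equation}
Since $dt/\cosh\pi t$ is a probability measure, these $x_{ij}$ satisfy Eq.~(\ref{Edmonds}). From $|\psi_{ij}|^2=-2\re\int_0^\infty\bar X_{ij}\,\partial_sX_{ij}\,ds$ we get
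\begin{equation}
w_{ij}|\psi_{ij}|^2\leq\frac12[w_{ij}]_+^2\,x_{ij}+\int_0^\infty|\partial_sX_{ij}|^2ds .
\end{equation}
Summing over $i\neq j$ cancels the quartic term of $\mathcal E$ and leaves $\mathcal E(\psi)\geq-\frac12\sum_{i<j}[w_{ij}]_+^2x_{ij}$. Edmonds' theorem and Eq.~(\ref{GP}) now give, for every gapped $\Delta$,
\begin{equation}
\Omega(\Delta)\geq-\frac14\max_M\sum_{ij\in M}[w_{ij}]_+^2 .
\label{gapped}
\end{equation}

\subsection{Gapless states and noninteracting channels}
\label{gapless}

Let $\Delta$ now be arbitrary, so that Sarma pockets and free Fermi surfaces are allowed. Consider $2N$ components with chemical potentials $\mu\oplus\mu$ and the antisymmetric gap matrix
\begin{equation}
\Delta_\eta=\begin{pmatrix}\Delta&\eta\,\mathbb I\\-\eta\,\mathbb I&\Delta^\dagger\end{pmatrix},\qquad\eta>0 .
\end{equation}
Within each copy the open channels keep their binding energies. Every other channel is given a binding energy $\delta>0$.

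Order the basis as particles of copy 1, holes of copy 1, holes of copy 2 and particles of copy 2, and reverse the sign of the last group. The doubled Bogoliubov-de Gennes matrix becomes
\begin{equation}
\begin{pmatrix}\mathcal H(\varepsilon)&\eta\\ \eta&-\mathcal H(\varepsilon)\end{pmatrix}.
\end{equation}
Its square is $(\mathcal H^2+\eta^2)\oplus(\mathcal H^2+\eta^2)$. Thus $\Delta_\eta$ is gapped and obeys Eq.~(\ref{gapped}). As $\eta\to0$ its potential tends to $2\Omega(\Delta)$, independently of $\delta$.

Now let $\delta\to0$. Each added channel then has weight
\begin{equation}
\tfrac14[\mu_i+\mu_j]_+^2\leq\tfrac12[\mu_i]_+^2+\tfrac12[\mu_j]_+^2 .
\end{equation}
A matching of the doubled system therefore weighs at most $p_{M_1}+p_{M_2}$, where $M_1$ and $M_2$ consist of its originally open pairs in the two copies. Hence $2\Omega(\Delta)\geq-2\max_Mp_M$. This completes the proof of Eq.~(\ref{main}).

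\section{Superfluid phases and phase boundaries}

\subsection{Absence of Sarma and mixed superfluid phases}

Equation (\ref{main}) also determines the order parameter. Hold a minimizer $\Delta$ fixed and regard $-\Omega(\Delta)$ as a function of the $\mu_i$ and of $\ln b_{ij}$ in the open channels. This function is differentiable, since $\mathcal H(\varepsilon)$ is singular at only finitely many $\varepsilon$. Its derivatives are $n_i$ and $|\Delta_{ij}|^2/2$.

The function lies below $\max_Mp_M$ and touches it at the given parameters. Its gradient must then be a convex combination of the gradients of the maximizing $p_M$, for otherwise a separating direction would carry it above the maximum. There are thus weights $\theta_M\geq0$ on the maximizing matchings, with sum one, such that
\begin{equation}
|\Delta_{ij}|^2=\sum_{M\ni ij}\theta_M\,b_{ij}[w_{ij}]_+,\qquad n_i=\sum_M\theta_M\,n_i^M .
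\label{gaps}
\end{equation}
Here $n_i^M=[w_{ij}]_+/2$ if $ij\in M$, and $n_i^M=[\mu_i]_+$ if $i$ is unmatched.

Pairs with $w_{ij}\leq0$ are empty and may be deleted from a maximizing matching. If the maximizer is then unique, Eq.~(\ref{gaps}) fixes $\Delta$ up to phases. Each component is either free or paired with one partner of exactly equal density. There is no Sarma phase, and no two gaps share a component.

Ties form a set of measure zero. If two matchings differ by a nonempty pair $ij$, the difference of their pressures is strictly monotonic in $b_{ij}$. When the system passes from one such matching to the other, the gaps jump and the transition is of first order. Pairing can set in continuously only at $w_{ij}=0$, with both components empty.

At prescribed densities $n_i>0$, Eq.~(\ref{main}) bounds the energy of any uniform state, or mixture of uniform states, from below by
\begin{equation}
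E(n)=\max_\mu\Big[\sum_i\mu_in_i-p(\mu)\Big].
\end{equation}
The function $p$ is convex. At the maximizing $\mu$ the densities are therefore a convex combination of the $n^M$ of the tied matchings. The corresponding phase-separated mixture attains $E(n)$ when interface energy is neglected.

\subsection{Phase boundaries for three components}

Define the gain of an open channel by
\begin{equation}
G_{ij}=\tfrac14[w_{ij}]_+^2-\tfrac12[\mu_i]_+^2-\tfrac12[\mu_j]_+^2 .
\end{equation}
For $\mu_i,\mu_j\geq0$ this is $\frac14[b_{ij}^2+2b_{ij}(\mu_i+\mu_j)-(\mu_i-\mu_j)^2]$. For $N=3$ the whole six-parameter phase diagram is contained in
\begin{equation}
p=\frac12\sum_{i=1}^3[\mu_i]_+^2+\max\{0,G_{12},G_{13},G_{23}\}.
\label{three}
\end{equation}
The boundary $G_{ij}=0$ reproduces the critical field of Ref.~\cite{He}. The boundaries between superfluids are the piecewise quadrics $G_{ij}=G_{ik}$.

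As a check, take $(\mu_1,\mu_2,\mu_3)=(1,0.8,0.75)$ and $(b_{12},b_{13},b_{23})=(0.99,1,0.1)$. Then $G_{12}\simeq1.126$, $G_{13}\simeq1.109$ and $G_{23}\simeq0.079$, so channel 12 wins with $|\Delta_{12}|\simeq1.66$. This agrees with the low-temperature numerical minimum in Fig.~1(d) of Ref.~\cite{DeSilva}.

For equal binding energies $b$ and $\mu_1>\mu_2>\mu_3>0$,
\begin{equation}
G_{12}-G_{13}=\tfrac14(\mu_2-\mu_3)(2b+2\mu_1-\mu_2-\mu_3),\qquad
G_{12}-G_{23}=\tfrac14(\mu_1-\mu_3)(2b+2\mu_2-\mu_1-\mu_3).
\end{equation}
The outer components never pair with each other. The two remaining superfluids meet on the plane $\mu_1+\mu_3-2\mu_2=2b$. Beyond it, and provided $G_{23}>0$, the channel with the lowest mean chemical potential is the one that condenses.

When all $\mu_i$ and all $b_{ij}$ are equal, the three superfluids tie and their common equation of state is that of Ref.~\cite{Salasnich}. A $U(3)$ rotation then produces uniform minimizers with three nonzero gaps, as seen in Ref.~\cite{DeSilva}. The exception for ties in Eq.~(\ref{gaps}) is therefore necessary.

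Finally, consider the case of Ref.~\cite{Du}. Only channel 12 is open, $\mu_1\geq\mu_2$ and $\mu_3=(\mu_1+\mu_2)/2$. Write $n_1+n_2+n_3=3\epsilon_F$, $\kappa=b_{12}/\epsilon_F$ and $P=(n_1-n_2+n_3)/3\epsilon_F$.

In the superfluid, $2\mu_3+b_{12}+[\mu_3]_+=3\epsilon_F$, which fixes $P=P_s$ below. In a normal phase with $n_2>0$ we have $\mu_3=\epsilon_F$, and $G_{12}\leq0$ requires $(\mu_1-\mu_2)^2\geq b_{12}^2+4b_{12}\epsilon_F$. A normal phase with $n_2=0$ has $P=1$. Normal phases thus have $P\geq P_n$, where
\begin{equation}
P_s=\frac{[3-\kappa]_+}{9},\qquad P_n=\min\Big\{1,\frac{1+\sqrt{\kappa^2+4\kappa}}{3}\Big\}.
\end{equation}
The line $P_s$, with its end points $P=1/3$ and $\kappa=3$, agrees with Ref.~\cite{Du}. The entire interval $P_s<P<P_n$, however, is phase separated. The two Sarma branches of Ref.~\cite{Du} are stationary points but not minima, in agreement with Ref.~\cite{He}. Their zero-gap edge $P=(1+\sqrt{2\kappa})/3$, $\kappa<2$, lies inside this interval. The partially polarized normal phase ends at $\kappa=2(\sqrt2-1)$ rather than at $\kappa=2$.

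\subsection{Equal binding energies and any number of components}

Let $b_{ij}=b$ and $\mu_1\geq\dots\geq\mu_N$. For a given set of paired components, pairing them consecutively gives sums $\mu_i+\mu_j$ that majorize those of any other pairing. Since $[x+b]_+^2$ is convex, consecutive pairing is optimal.

Moreover, $\partial G_{ij}/\partial\mu_j=\frac12[w_{ij}]_+-[\mu_j]_+\geq0$ for $\mu_j\leq\mu_i$. If unpaired components lie between two partners $i<j$, replacing $j$ by $i+1$ therefore does not lower the pressure. Some optimal matching thus pairs only neighbors, and $p=p_N$, where $p_0=0$, $p_1=\frac12[\mu_1]_+^2$ and
\begin{equation}
p_k=\max\Big\{p_{k-1}+\tfrac12[\mu_k]_+^2,\;p_{k-2}+\tfrac14[\mu_{k-1}+\mu_k+b]_+^2\Big\}.
\end{equation}
For unequal binding energies, the ground state is the maximum-weight matching with weights $G_{ij}$, which Edmonds' algorithm finds in polynomial time \cite{Edmonds}.

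\section{Conclusions}

The uniform mean-field problem of an equal-mass Fermi gas in 2D has the exact solution (\ref{main}) for any number of components, any chemical potentials and any binding energies. The pressure is piecewise quadratic, and the gaps and densities are given by Eq.~(\ref{gaps}). Apart from ties, the ground state consists of balanced two-component superfluids and free Fermi seas. Densities that no such state can accommodate are realized by phase separation.

The theorem concerns the potential (\ref{Omega}), that is, mean-field theory at zero temperature with zero pair momentum. Its proof uses both the equal masses and the constant density of states. It does not decide the competition with finite-momentum pairing, which occurs already for two components \cite{Sheehy}. Nor does it include fluctuations or the trimers that are important in three-component gases \cite{Kirk}. It gives the exact uniform mean-field energy with which such states must be compared.

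\end{document}
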